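\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[bookmarksopen=true,final]{hyperref}

\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\bn}{{\bm{n}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title[Hermite--Pad\'e approximants of Nikishin systems]{Convergence of Hermite--Pad\'e approximants of Nikishin systems for arbitrary multi-indices}
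\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the type II Hermite--Pad\'e approximants of a Nikishin system of any number of measures. We show that if the generating intervals are bounded and consecutive ones are disjoint, then the approximants converge geometrically along every sequence of distinct multi-indices. No regularity of the measures is assumed. The associated simultaneous Gaussian quadrature rules converge for every continuous function, although their weights can have the wrong sign. For unbounded supports we give a necessary and sufficient condition for convergence, and for touching supports we allow all multi-indices whose components exceed a fixed constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive measure with infinite support in a compact interval $I$, and let
\begin{equation*}
\m_\mu(z)=\int\frac{d\mu(x)}{z-x}
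\end{equation*}
be its Markov function. The $n$-th diagonal Pad\'e approximant of $\m_\mu$ is the Markov function of the $n$-point Gauss rule for $\mu$. The weights of this rule are positive. As a result the rules converge for every continuous function, and the approximants converge to $\m_\mu$ in $\bbC\setminus I$. This is Markov's theorem~\cite{Mar}. Its counterpart for determinate measures on a half-line is due to Stieltjes~\cite{Sti}.

Now take a vector of measures $\bm\mu=(\mu_1,\ldots,\mu_r)$, $r\ge2$, and a multi-index $\bn\in\bbN^r$ of length $|\bn|=n_1+\dots+n_r$. A type II multiple orthogonal polynomial is a monic polynomial $P_\bn$ of degree $|\bn|$ with
\begin{equation}\label{eq:ortho}
\int P_\bn(x)x^k\,d\mu_j(x)=0,\qquad k=0,\ldots,n_j-1,\quad j=1,\ldots,r,
\end{equation}
and $\bm\mu$ is perfect if $P_\bn$ exists and is unique for every $\bn$. Suppose that the zeros $x_1,\ldots,x_{|\bn|}$ of $P_\bn$ are real and simple. The simultaneous Gaussian quadrature rules~\cite{Bor} are the signed measures
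\begin{equation*}
\nu_{\bn,j}=\sum_{l=1}^{|\bn|}\lambda_{j,l}\,\delta_{x_l},\qquad
\lambda_{j,l}=\int\ell_l\,d\mu_j,\qquad
\ell_l(x)=\frac{P_\bn(x)}{P_\bn'(x_l)(x-x_l)}.
\end{equation*}
By~\eqref{eq:ortho}, $\nu_{\bn,j}$ and $\mu_j$ agree on polynomials of degree less than $|\bn|+n_j$. The rational functions $\m_{\nu_{\bn,j}}$ are the type II Hermite--Pad\'e approximants of $\bm\mu$. Their errors are
\begin{equation}\label{eq:error}
E_{\bn,j}=\m_{\mu_j}-\m_{\nu_{\bn,j}}=\frac{\m_{P_\bn\mu_j}}{P_\bn}.
\end{equation}

The Nikishin system~\cite{Nik80} generated by measures $\sigma_1,\ldots,\sigma_r$ is the vector $\calN(\sigma_1,\ldots,\sigma_r)=(s_{1,1},\ldots,s_{1,r})$, where
\begin{equation}\label{eq:skj}
s_{k,k}=\sigma_k,\qquad s_{k,j}=\m_{s_{k+1,j}}\,\sigma_k,\quad 1\le k<j\le r.
\end{equation}
Here consecutive intervals $I_k=\conv(\supp\sigma_k)$ have at most one common point; see Section~\ref{ss:Nik} for the precise assumptions. We call the system \emph{separated} if $I_k\cap I_{k+1}=\varnothing$ for all $k$. Nikishin's original systems are the separated ones with all $I_k$ bounded. Every Nikishin system is perfect, and the zeros of $P_\bn$ are simple and lie in the interior of $I_1$~\cite{FidLop11,FidLop11b}.

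The approximants thus have no poles outside $I_1$, and it is natural to ask whether they converge there whenever $|\bn|\to\infty$. The classical argument does not apply, because $\lambda_{j,l}$ need not have the sign of $\mu_j$, even for large $|\bn|$ (Example~\ref{ex:neg}). We show that the answer is nevertheless positive.

\begin{theorem}\label{thm:Markov}
Let $\bm\mu$ be a separated Nikishin system with $I_1$ bounded. Let $\varphi$ map $\overline\bbC\setminus I_1$ conformally onto the exterior of the unit disc, with $\varphi(\infty)=\infty$ and $\varphi'(\infty)>0$. Then there is a constant $C$ such that
\begin{equation*}
|E_{\bn,j}(z)|\le\frac{C}{\dist(z,I_1)\,|\varphi(z)|^{|\bn|+n_j}}
\end{equation*}
for all $\bn\in\bbN^r$, $j=1,\ldots,r$, and $z\in\bbC\setminus I_1$.
\end{theorem}

The exponent cannot be increased for any $\bn$, since by perfectness $E_{\bn,j}$ vanishes at infinity to order exactly $|\bn|+n_j+1$. We deduce Theorem~\ref{thm:Markov} from the following stability property of the quadrature rules.

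\begin{theorem}\label{thm:Quad}
Let $\bm\mu$ be a separated Nikishin system with $I_1$ bounded. Then there are $C>0$ and $0<\theta<1$ such that, for all $\bn$ and $j$, the absolute values of those weights $\lambda_{j,l}$ whose sign is opposite to that of $\mu_j$ add up to at most $C\theta^{|\bn|}$. Moreover,
\begin{equation}\label{eq:quadconv}
\lim_{|\bn|\to\infty}\int f\,d\nu_{\bn,j}=\int f\,d\mu_j,\qquad j=1,\ldots,r,
\end{equation}
for every bounded Borel function $f$ on $I_1$ that is continuous $\sigma_1$-almost everywhere.
\end{theorem}

If $I_1$ is unbounded, an obstruction appears already on the $j$-th axis of $\bbN^r$, where $\m_{\nu_{\bn,j}}$ is an ordinary Pad\'e approximant. For separated systems it is the only one.

\begin{theorem}\label{thm:Stieltjes}
Let $\bm\mu$ be a Nikishin system, and consider the following statements.
\begin{itemize}
\item[(a)] For each $j$, the diagonal Pad\'e approximants of $\m_{\mu_j}$ converge to $\m_{\mu_j}$ at every point of $\bbC\setminus I_1$.
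\item[(b)] For each $j$, $E_{\bn,j}\to0$ locally uniformly in $\bbC\setminus I_1$ as $|\bn|\to\infty$.
\item[(c)] The limit~\eqref{eq:quadconv} holds for every Borel function $f$ on $I_1$ that is bounded in modulus by a polynomial and continuous $\sigma_1$-almost everywhere.
\end{itemize}
If $\bm\mu$ is separated, then (a), (b), and (c) are equivalent. In general, (a) implies (b) for the multi-indices with $\min_j n_j\ge n_*$, where $n_*$ depends only on $r$.
\end{theorem}

Statement (a) holds if every $\mu_j$ is determinate on a half-line containing $I_1$. This is the case when $\sigma_1$ satisfies Carleman's condition, which is then inherited by all $\mu_j$~\cite{LopMed}. For touching supports some lower bound on $\min_j n_j$ is necessary (Example~\ref{ex:touch}). We do not determine the smallest possible $n_*$.

The proofs begin with a reduction resembling one that Kozhan~\cite{Koz} used for partial Christoffel transforms of Nikishin systems. The lattice is divided into cones, in each cone the problem is reduced algebraically to a fixed standard Nikishin system, and the objects of interest are carried through the reduction. For $r$ measures the reduction is supplied by a theorem of Fidalgo Prieto and L\'opez Lagomasino, and it leaves us with the indices $n_1\ge\dots\ge n_r$. To such an index one associates polynomials $q_1=P_\bn,q_2,\ldots,q_r$ with zeros in $I_1,\ldots,I_r$~\cite{GRS}. The new step is a bound on $q_{k+1}^k/q_k^{k+1}$ that is uniform in $\bn$. We obtain it by multiplying the $k$-th measure alone by a polynomial that retains $k$ out of every $k+1$ zeros of $q_{k+1}$. If two intervals touch, we add a Christoffel factor at the separating point, which resembles the modification studied in~\cite{Koz}.

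Theorem~\ref{thm:Markov} also yields convergence for the two perfect systems found in~\cite{Koz}, which are not of Nikishin type.

\begin{corollary}\label{cor:Chr}
Let $I_1$ and $I_2$ be bounded and disjoint, and let $x_0$ belong to the closed interval between them. Then the type II Hermite--Pad\'e approximants of $(\sigma_1,(x-x_0)\m_{\sigma_2}\sigma_1)$ and of $((x-x_0)\sigma_1,\m_{\sigma_2}\sigma_1)$ converge to the corresponding Markov functions, locally uniformly in $\bbC\setminus I_1$, as $n_1+n_2\to\infty$ with $n_1,n_2\ge1$.
\end{corollary}

The convergence problem goes back to Nikishin~\cite{Nik80}, who solved it for $r=2$ and $\bn=(n,n)$. Bustamante and L\'opez Lagomasino~\cite{BusLop} treated all $r$ and indices at a bounded distance from the diagonal, allowing unbounded supports; see also~\cite{DriSta}, and~\cite{FidLop11b} for touching supports. For bounded separated systems, \cite{FidLop07} and \cite[Cor.~1.1]{FidLop11} give convergence when $n_j\ge|\bn|/r-c|\bn|^\kappa$ for all $j$, with $\kappa<1$. Other ray sequences were studied through vector equilibrium problems, under regularity assumptions on the measures, in~\cite{FidLop06,GRS}. Further sufficient conditions appear in~\cite{BFF,FIL}. The limit~\eqref{eq:quadconv} was obtained in \cite[Cor.~1.2]{FidLop11} for the indices $(n,n+1,\ldots,n+1)$, where all weights have the correct sign, following earlier results in~\cite{FIL}. For the multi-level approximants, which solve a different interpolation problem, Lysov~\cite{Lys} proved convergence along all rays. We know of no earlier result for the type II problem that places no restriction on either the multi-indices or the regularity of the measures.

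Section~\ref{ss:Prel} contains elementary estimates, the reduction to non-increasing indices, and the facts we need about functions of the second kind. The main estimate is proved in Section~\ref{ss:Main}. In Section~\ref{ss:Sign} we apply it to the quadrature weights and prove the results stated above. Section~\ref{ss:Examples} gives the two examples.

\section{Preliminaries}\label{ss:Prel}

\subsection{Measures and Herglotz functions}

We write $\bbN=\{0,1,2,\ldots\}$, and $\mathring I$ for the interior of an interval $I\subseteq\bbR$. Let $\calM$ be the set of Borel measures on $\bbR$ of constant sign, with infinite support and finite moments of all orders. For a signed measure $\mu$, we denote by $|\mu|$ its variation, by $\|\mu\|$ the mass of $|\mu|$, and by $f\mu$ the measure $f\,d\mu$.

For a closed set $I\subseteq\bbR$ put
\begin{equation*}
\omega_I(z)=(2+|z|)\Big(1+\frac1{\dist(z,I)}\Big),\qquad z\in\bbC\setminus I,
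\end{equation*}
with $\omega_\varnothing(z)=2+|z|$. We abbreviate $\omega=\omega_\bbR$, so that $1\le\omega_I\le\omega$ on $\bbC\setminus\bbR$. By a Herglotz function we mean an analytic function on $\bbC\setminus\bbR$ with $f(\bar z)=\overline{f(z)}$ and $\Im f(z)\ge0$ for $\Im z>0$.

\begin{lemma}\label{lem:elem}
Let $I\subseteq\bbR$ be closed.
\begin{itemize}
\item[(i)] If $F$ is analytic in $\bbC\setminus I$ and $|F|\le A\omega^p$ on $\bbC\setminus\bbR$, where $p\ge0$, then $|F|\le A(32\omega_I)^p$ on $\bbC\setminus I$.
\item[(ii)] If $f$ or $-f$ is Herglotz and $|f(i)|=1$, then $\omega^{-2}\le|f|\le\omega^2$ on $\bbC\setminus\bbR$.
\item[(iii)] Let $k\ge1$, and let $q\not\equiv0$ be a real polynomial whose zeros are simple and lie in $I$. There is a real polynomial $S$ with $\deg S\le\deg q$ such that $B=|S|^{1+1/k}/|q|$ satisfies
\begin{equation*}
B\ge\omega^{-2}\ \text{ on }\bbC\setminus\bbR,\qquad B\le(32\omega_I)^2\ \text{ on }\bbC\setminus I.
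\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i)} Let $\delta=\frac12\min\{1,\dist(z,I)\}$ and $c=\delta^{-1}\Im z$. Then
\begin{equation*}
\omega(z+\delta e^{it})\le4\,\omega_I(z)\big(1+|c+\sin t|^{-1}\big).
\end{equation*}
The mean of $\log(1+|c+\sin t|^{-1})$ over $[0,2\pi]$ is at most $\log8$. This is clear for $|c|\ge2$. For $|c|\le2$ it holds because $1+|c+\sin t|\le4$ and the mean of $\log|c+\sin t|$ is at least $-\log2$. Now apply the sub-mean value inequality to $\log|F|$.

\textit{(ii)} We may assume that $f$ is a non-constant Herglotz function and $\Im z>0$. Let $d$ be the hyperbolic distance in the upper half-plane. Since $|dw|/|w|\le|dw|/\Im w$, the Schwarz--Pick lemma gives $\big|\log|f(z)|\big|\le d(f(z),f(i))\le d(z,i)$. Finally, $e^{d(z,i)}\le2\cosh d(z,i)=(1+|z|^2)/\Im z\le\omega(z)^2$.

\textit{(iii)} Let $t_1<t_2<\dots$ be the zeros of $q$, and set
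\begin{equation*}
S_a(z)=\prod_{l\equiv a\ (\mathrm{mod}\ k+1)}\frac{z-t_l}{|i-t_l|}\quad(a=0,\ldots,k),\qquad
S=|q(i)|^{k/(k+1)}S_1\cdots S_k.
\end{equation*}
Then $|q|=|q(i)|\,|S_0\cdots S_k|$, so $B^k=\prod_{a=1}^k|S_a/S_0|$. The zeros of $S_a$ and $S_0$ interlace, so $S_a/S_0$ is Herglotz up to a sign. It has modulus one at $i$ and is analytic off $I$. Apply \textit{(ii)} and then \textit{(i)} to each factor.
\end{proof}

\subsection{Nikishin systems}\label{ss:Nik}

We use the definition of~\cite{FidLop11b}, in the form given in~\cite{LopMed}. Thus $I_k\cap I_{k+1}$ is either empty or a single point that is an atom of neither $\sigma_k$ nor $\sigma_{k+1}$, and all the measures~\eqref{eq:skj} belong to $\calM$. We set $I_0=I_{r+1}=\varnothing$ and
\begin{equation*}
w_1=1,\qquad w_j=\m_{s_{2,j}}\quad(j=2,\ldots,r),
\end{equation*}
so that $\mu_j=w_j\sigma_1$. Each $w_j$ has a strict constant sign on $I_1\setminus I_2$. By perfectness, $w_1,\ldots,w_r$ are linearly independent over the rational functions.

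The next result is \cite[Thm.~1.3]{FidLop11} for bounded separated systems. For the general case see \cite[Lem.~2.12 and Thm.~3.2]{FidLop11b}.

\begin{theorem}[Fidalgo Prieto, L\'opez Lagomasino]\label{thm:FL}
For every $\bn\in\bbN^r$ there are a permutation $\pi$ with $n_{\pi(1)}\ge\dots\ge n_{\pi(r)}$ and a Nikishin system $(\wt s_{2,2},\ldots,\wt s_{2,r})=\calN(\wt\sigma_2,\ldots,\wt\sigma_r)$ with $\supp\wt\sigma_k\subseteq I_k$ that have the following property. Put $\wt w_1=1$ and $\wt w_k=\m_{\wt s_{2,k}}$ for $k\ge2$. For any real polynomials $p_j$ with $\deg p_j<n_j$ there are real polynomials $\wt p_k$ with $\deg\wt p_k<n_{\pi(k)}$ such that
\begin{equation*}
\sum_{j=1}^rp_jw_j=w_{\pi(1)}\sum_{k=1}^r\wt p_k\wt w_k.
\end{equation*}
\end{theorem}

The inclusion of the supports is read off from the construction in these papers. There $\wt\sigma_k$ is obtained from $\sigma_k$ by finitely many multiplications by a density and passages from a measure $s$ to the measure that represents $1/\m_s$. Neither operation enlarges the convex hull of the support.

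We need this theorem in a form that parallels \cite[Prop.~5 and Thm.~6]{Koz}. Objects that belong to a system $\wt{\bm\mu}$ carry a tilde.

\begin{proposition}\label{prop:cones}
Let $\bm\mu$ be a Nikishin system. Then $\bbN^r$ is covered by finitely many cones
\begin{equation}\label{eq:cone}
\big\{\bn:\ n_{\pi(1)}\ge\dots\ge n_{\pi(r)},\ \ \deg M_{jk}\le n_{\pi(k)}-n_j\text{ whenever }M_{jk}\not\equiv0\big\}.
\end{equation}
Each of them comes from a permutation $\pi$, a Nikishin system $\wt{\bm\mu}=\calN(\wt\sigma_1,\ldots,\wt\sigma_r)$ with $\wt\sigma_1=\mu_{\pi(1)}$ and $\supp\wt\sigma_k\subseteq I_k$, and real polynomials $M_{jk}$ such that
\begin{equation}\label{eq:M}
w_j=w_{\pi(1)}\sum_{k=1}^rM_{jk}\wt w_k,\qquad j=1,\ldots,r.
\end{equation}
If $\bn$ lies in~\eqref{eq:cone} and $\wt\bn=(n_{\pi(1)},\ldots,n_{\pi(r)})$, then $P_\bn=\wt P_{\wt\bn}$ and
\begin{equation}\label{eq:transfer}
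\nu_{\bn,j}=\sum_{k=1}^rM_{jk}\,\wt\nu_{\wt\bn,k},\qquad
E_{\bn,j}=\sum_{k=1}^rM_{jk}\,\wt E_{\wt\bn,k}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\bn$, apply Theorem~\ref{thm:FL} to $\bn+(1,\ldots,1)$, and put $d=\pi(1)$. The space $\{\sum p_jw_j:\deg p_j\le n_j\}$ has dimension $|\bn|+r$. It is contained in $\{w_d\sum\wt p_k\wt w_k:\deg\wt p_k\le n_{\pi(k)}\}$, whose dimension is no larger, so the two spaces coincide. This gives~\eqref{eq:M}, and it follows that the $\wt w_k$ are also independent over the rational functions. Since $x^{n_j}w_j$ lies in the second space, $\deg(x^{n_j}M_{jk})\le n_{\pi(k)}$. Hence $\bn$ belongs to~\eqref{eq:cone}.

Next we check that $(\mu_d,\wt\sigma_2,\ldots,\wt\sigma_r)$ generates a Nikishin system. Each $w_d\wt w_k$ is a combination of the $w_j$ with polynomial coefficients, so $\wt w_k\mu_d\in\calM$. If $I_1\cap I_2=\{x_0\}$, let $x\to x_0$ within $\mathring I_1$. Then $(x-x_0)w_j(x)\to0$ for all $j$, while $|w_d(x)|$ stays bounded below. Therefore $(x-x_0)\wt w_2(x)\to0$, and $x_0$ is not an atom of $\wt\sigma_2$.

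Together with $\bn$, the cone~\eqref{eq:cone} contains every $\bn'$ such that, for all $a$ and $b$, the difference $n'_a-n'_b$ has the same sign ($+$, $-$, or $0$) as $n_a-n_b$ and at least the same modulus. There are finitely many sign patterns. For each of them the set of vectors $(|n_a-n_b|)_{a,b}$ has finitely many minimal elements in the product order, by Dickson's lemma. So finitely many cones suffice.

Finally, let $\bn$ be any point of~\eqref{eq:cone}. We have $\mu_j=\sum_kM_{jk}\wt\mu_k$, and $\deg(x^aM_{jk})<\wt n_k$ for $a<n_j$. Hence $\wt P_{\wt\bn}$ satisfies~\eqref{eq:ortho} and equals $P_\bn$. Since $\deg M_{jk}\le\wt n_k$, we also have
\begin{equation*}
\int P_\bn(x)\,\frac{M_{jk}(z)-M_{jk}(x)}{z-x}\,d\wt\mu_k(x)=0,\qquad z\in\bbC.
\end{equation*}
Taking $z=x_l$ gives the first identity in~\eqref{eq:transfer}, and taking $z\notin I_1$ gives the second.
\end{proof}

Note that $\wt I_1=I_1$, and that $\wt{\bm\mu}$ is separated whenever $\bm\mu$ is.

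\subsection{Functions of the second kind}\label{ss:second}

In this subsection $n_1\ge\dots\ge n_r$ and $\bn\ne\bm0$. We drop $\bn$ from the notation and put $N_k=n_k+\dots+n_r$, with $N_{r+1}=0$. Following~\cite{GRS}, define
\begin{equation*}
\Psi_0=P,\qquad\Psi_k=\m_{\Psi_{k-1}\sigma_k},\qquad R_{k,j}=\m_{\Psi_{k-1}s_{k,j}},\qquad1\le k\le j\le r.
\end{equation*}
Thus $R_{k,k}=\Psi_k$, and $R_{1,j}=PE_j$ by~\eqref{eq:error}. The facts below are known for bounded separated systems~\cite{FIL,GRS,Lop}. We include proofs because we also need them for unbounded and touching supports.

\begin{lemma}\label{lem:Psi}
Let $1\le k\le j\le r$.
\begin{itemize}
\item[(i)] The signed measure $\Psi_{k-1}s_{k,j}$ has finite absolute moments and annihilates the polynomials of degree less than $n_j$.
\item[(ii)] If $k<j$, then $R_{k,j}=\m_{s_{k+1,j}}\Psi_k-R_{k+1,j}$ on $\bbC\setminus(I_k\cup I_{k+1})$.
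\item[(iii)] $\Psi_{k-1}$ has exactly $N_k$ distinct zeros in $\mathring I_k$ and changes sign at each of them.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i)} For $k=1$ this is~\eqref{eq:ortho}. Assume it for some $k$ and all $j\ge k$, and let $j>k$. For $a\in\bbN$ write $t^a/(t-x)=x^a/(t-x)+g(x,t)$, where $g$ is a polynomial of degree less than $a$ in $x$. Since $t-x$ does not change sign for $x\in I_k$ and $t\in I_{k+1}$,
\begin{equation*}
\Big(\int\frac{d|s_{k+1,j}|(t)}{|t-x|}\Big)\,d|\sigma_k|(x)=d|s_{k,j}|(x).
\end{equation*}
Hence $t^a\Psi_{k-1}(x)/(t-x)$ is integrable with respect to $|\sigma_k|\times|s_{k+1,j}|$, and
\begin{equation*}
\int t^a\Psi_k\,ds_{k+1,j}=-\int x^a\Psi_{k-1}\,ds_{k,j}+\iint g(x,t)\Psi_{k-1}(x)\,d\sigma_k(x)\,ds_{k+1,j}(t).
\end{equation*}
Both terms vanish if $a<n_j$, because $n_j\le n_k$.

\textit{(ii)} With $s=s_{k+1,j}$, integrate the identity
\begin{equation}\label{eq:divided}
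\frac{\m_s(x)-\m_s(z)}{z-x}=-\int\frac{ds(t)}{(t-x)(z-t)}
\end{equation}
against $\Psi_{k-1}(x)\,d\sigma_k(x)$.

\textit{(iii)} Let $Z_k\le\infty$ be the number of distinct zeros of $\Psi_{k-1}$ in $\mathring I_k$, and let $Z_{r+1}=0$. Let $W$ be a real polynomial with simple zeros, all of which are zeros of $\Psi_k$ in $\mathring I_{k+1}$. By partial fractions and \textit{(i)},
\begin{equation}\label{eq:varying}
\int\frac{T\,\Psi_{k-1}}{W}\,d\sigma_k=0,\qquad\deg T<n_k+\deg W.
\end{equation}
If $Z_k<\infty$, then $\Psi_{k-1}$ has at least $n_k+\deg W$ sign changes in $\mathring I_k$. Otherwise we could choose $T$ so that the integrand has constant sign and finitely many zeros. It follows that $Z_k\ge n_k+Z_{k+1}$ in all cases. Since $Z_1\le\deg P=N_1$, all these inequalities are equalities, and every zero is a sign change.
\end{proof}

Let $q_0=1$ and $q_1=P$. For $2\le k\le r$, let $q_k$ be a real polynomial of degree $N_k$ that vanishes at the zeros of $\Psi_{k-1}$ in $\mathring I_k$, and let $q_{r+1}$ be a non-zero real constant. Put $h_0=1$ and, for $1\le k\le r$,
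\begin{equation}\label{eq:hrho}
h_k=\frac{q_k\Psi_k}{q_{k+1}},\qquad
\rho_k=\frac{q_k\Psi_{k-1}}{q_{k+1}}\,\sigma_k=\frac{q_k^2\,h_{k-1}}{q_{k-1}q_{k+1}}\,\sigma_k.
\end{equation}
By Lemma~\ref{lem:Psi}, $\rho_k$ is a finite non-zero measure of constant sign on $I_k$. It has no mass at the zeros of $q_k$. If $\deg T\le N_k$, then $\big(T(z)q_{k+1}(x)-T(x)q_{k+1}(z)\big)/(z-x)$ is a polynomial in $x$ of degree less than $N_k$. So~\eqref{eq:varying} with $W=q_{k+1}$ gives
\begin{equation}\label{eq:repr}
\frac{T(z)}{q_k(z)}\,h_k(z)=\int\frac{T(x)}{q_k(x)}\,\frac{d\rho_k(x)}{z-x},\qquad\deg T\le N_k,\quad z\notin I_k.
\end{equation}
In particular $h_k=\m_{\rho_k}$, so $h_k$ is Herglotz up to a sign and has no zeros off $I_k$. We fix the leading coefficients of $q_2,\ldots,q_{r+1}$, one after another, so that $|h_k(i)|=1$ for all $k$. Lemma~\ref{lem:elem} then yields
\begin{equation}\label{eq:hbounds}
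|h_k|^{\pm1}\le\omega^2\ \text{ on }\bbC\setminus\bbR,\qquad
|h_k|^{\pm1}\le(32\omega_{I_k})^2\ \text{ on }\bbC\setminus I_k,
\end{equation}
and we also have
\begin{equation}\label{eq:mass}
\int\frac{d|\rho_k|(x)}{1+x^2}=|\Im h_k(i)|\le1.
\end{equation}

\begin{lemma}\label{lem:weights}
For $l=1,\ldots,N_1$ and $j=2,\ldots,r$,
\begin{equation}\label{eq:weights}
\lambda_{1,l}=q_2(x_l)\int\frac{\ell_l^2}{q_2}\,d\sigma_1,\qquad
\lambda_{j,l}-w_j(x_l)\lambda_{1,l}=\frac{R_{2,j}(x_l)}{P'(x_l)}.
\end{equation}
In particular, every $\lambda_{1,l}$ is non-zero and has the sign of $\sigma_1$.
\end{lemma}

\begin{proof}
The polynomial $q_2\ell_l-q_2(x_l)\ell_l^2$ is divisible by $P$ and has degree less than $2N_1$. By~\eqref{eq:varying}, its integral against $\sigma_1/q_2$ vanishes, which is the first identity. For the second, integrate~\eqref{eq:divided} with $s=s_{2,j}$ and $z=x_l$ against $P(x)\,d\sigma_1(x)$.
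\end{proof}

\section{Uniform estimates for non-increasing multi-indices}\label{ss:Main}

We keep the assumptions and notation of Section~\ref{ss:second}. From now on $C$ denotes constants that may depend on $\bm\mu$ but not on $\bn$ or $z$. We study the rational functions
\begin{equation*}
G_k=\frac{q_{k+1}^{\,k}}{q_k^{\,k+1}},\qquad k=0,\ldots,r.
\end{equation*}
The function $G_k$ is analytic off $I_k$, and
\begin{equation}\label{eq:E1}
G_0=1,\qquad E_1=\Psi_1/P=h_1G_1.
\end{equation}
The exponents are chosen so that~\eqref{eq:hrho} becomes a relation between two consecutive functions. Indeed, away from the zeros of $q_k$,
\begin{equation}\label{eq:chain}
|G_k|^{1/k}\,d|\rho_k|=|G_{k-1}|^{1/k}\,|h_{k-1}|\,d|\sigma_k|.
\end{equation}

\subsection{From one interval to the next}

By~\eqref{eq:chain}, a pointwise bound for $G_{k-1}$ on $I_k$ gives an integral bound for $G_k$. The following proposition turns this back into a pointwise bound.

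\begin{proposition}\label{prop:step}
Let $1\le k\le r$ and $p\in\bbN$. Assume that $I_k$ is disjoint from $I_{k-1}\cup I_{k+1}$, or that $n_k\ge2p+8$. If $|G_{k-1}|\le A\,\omega_{I_{k-1}}^p$ on $I_k\setminus I_{k-1}$, then
\begin{equation*}
|G_k|\le CA\,\omega_{I_k}^{\,k(4p+24)}\quad\text{on }\bbC\setminus I_k,
\end{equation*}
where $C$ depends only on $\bm\mu$ and $p$.
\end{proposition}

\begin{proof}
Put $\alpha=1+1/k\in(1,2]$. Let $S$ and $B=|S|^\alpha/|q_{k+1}|$ be given by Lemma~\ref{lem:elem}\textit{(iii)} for $q=q_{k+1}$ and $I=I_{k+1}$. Introduce the Christoffel factor
\begin{equation*}
u(x)=\prod_{x_0\in I_k\cap(I_{k-1}\cup I_{k+1})}(x-x_0)^{p+4}.
\end{equation*}
The product runs over at most two points, so $\deg u\le n_k$ under either assumption. Hence $T=uS$ has degree at most $n_k+N_{k+1}=N_k$, and
\begin{equation}\label{eq:Talpha}
|T/q_k|^\alpha=|u|^\alpha B\,|G_k|^{1/k}.
\end{equation}

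Let $z\notin\bbR$. We insert $T$ into~\eqref{eq:repr} and apply H\"older's inequality for the measure $|\rho_k|/(1+x^2)$, whose mass is at most one by~\eqref{eq:mass}. This gives
\begin{equation}\label{eq:Holder}
\Big|\frac{T(z)h_k(z)}{q_k(z)}\Big|^\alpha
\le\frac1{|\Im z|^\alpha}\int\Big|\frac{T}{q_k}\Big|^\alpha(1+x^2)^{\alpha-1}\,d|\rho_k|.
\end{equation}
By~\eqref{eq:Talpha}, \eqref{eq:chain}, and~\eqref{eq:hbounds}, the integral is at most
\begin{multline*}
\int|u|^\alpha B\,|G_{k-1}|^{1/k}|h_{k-1}|\,(1+x^2)\,d|\sigma_k|\\
\le CA^{1/k}\int|u|^\alpha\,\omega_{I_{k+1}}^2\,\omega_{I_{k-1}}^{p+2}\,(1+x^2)\,d|\sigma_k|.
\end{multline*}
On $I_k$ the product $\omega_{I_{k+1}}^2\omega_{I_{k-1}}^{p+2}$ is singular only at the zeros of $u$, which are not atoms of $\sigma_k$, and there to order at most $p+4$. The last integrand is therefore bounded by a polynomial. So the last integral is finite, and it does not depend on $\bn$.

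To bound the left-hand side of~\eqref{eq:Holder} from below, we use~\eqref{eq:Talpha} at the point $z$, where
\begin{equation*}
|u|^\alpha\ge\omega^{-4(p+4)},\qquad B\ge\omega^{-2},\qquad|h_k|^\alpha\ge\omega^{-4},\qquad|\Im z|^\alpha\ge\omega^{-2}.
\end{equation*}
We obtain $|G_k|^{1/k}\le CA^{1/k}\omega^{4p+24}$ on $\bbC\setminus\bbR$. It remains to raise this to the power $k$ and apply Lemma~\ref{lem:elem}\textit{(i)}.
\end{proof}

\subsection{The remainders}

Define
\begin{equation*}
p_0=0,\qquad p_k=k(4p_{k-1}+24)+1,\qquad n_*=2p_{r-1}+8.
\end{equation*}
We call a non-increasing index $\bn\ne\bm0$ \emph{admissible} if $\bm\mu$ is separated or $n_r\ge n_*$. For such an index Proposition~\ref{prop:step} applies with $p=p_{k-1}$ for every $k$. Since $G_0=1$, the case $k=1$ gives
\begin{equation}\label{eq:G1}
|G_1|\le C\omega_{I_1}^{\,p_1-1}\quad\text{on }\bbC\setminus I_1.
\end{equation}
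In particular, the positive numbers
\begin{equation*}
\eps_\bn=\sup_{t\in I_2\setminus I_1}\frac{|G_1(t)|}{\omega_{I_1}(t)^{p_1}}
\end{equation*}
are bounded. The next theorem shows that $G_1$ controls all the components.

\begin{theorem}\label{thm:main}
There are constants $C$ and $p$ such that for every admissible $\bn$,
\begin{alignat}{2}
|R_{2,j}|^2&\le C\eps_\bn\,\omega_{I_2}^p\,|q_2|\quad&&\text{on }\bbC\setminus I_2,\quad j=2,\ldots,r,\label{eq:Rbound}\\
|E_j|&\le C\omega^p\,|G_1|^{1/2}\quad&&\text{on }\bbC\setminus\bbR,\quad j=1,\ldots,r.\label{eq:Ebound}
\end{alignat}
\end{theorem}

\begin{proof}
The exponent $p$ may increase from line to line. Apply Proposition~\ref{prop:step} for $k=2,\ldots,r$ in turn, starting with $A=\eps_\bn$. This gives $|G_k|\le C\eps_\bn\omega_{I_k}^{p_k}$ off $I_k$ for all $k\ge2$. By the definition of $G_k$,
\begin{equation*}
|q_{k+1}/q_k|=|G_k|^{1/k}|q_k|^{1/k},\qquad
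|q_{l+1}|^{1/(l+1)}=|G_l|^{1/(l(l+1))}|q_l|^{1/l}.
\end{equation*}
Since $\Psi_k=h_kq_{k+1}/q_k$, it follows that
\begin{equation*}
\frac{|\Psi_k|^2}{|q_2|}=|h_k|^2\,|G_k|^{2/k}\prod_{l=2}^{k-1}|G_l|^{2/(l(l+1))},\qquad k=2,\ldots,r.
\end{equation*}
The exponents of $G_2,\ldots,G_k$ add up to one. Hence $|\Psi_k|^2\le C\eps_\bn\omega^p|q_2|$ on $\bbC\setminus\bbR$.

Iterating Lemma~\ref{lem:Psi}\textit{(ii)}, we get
\begin{equation*}
R_{2,j}=\sum_{k=2}^{j-1}(-1)^k\,\m_{s_{k+1,j}}\Psi_k+(-1)^j\Psi_j,
\end{equation*}
and $|\m_{s_{k+1,j}}|\le C\omega$. So $|R_{2,j}^2/q_2|\le C\eps_\bn\omega^p$ on $\bbC\setminus\bbR$. The function $R_{2,j}^2/q_2$ is analytic off $I_2$, and Lemma~\ref{lem:elem}\textit{(i)} gives~\eqref{eq:Rbound}.

For $j\ge2$, Lemma~\ref{lem:Psi}\textit{(ii)} with $k=1$ reads
\begin{equation}\label{eq:Ej}
E_j=w_jE_1-R_{2,j}/P.
\end{equation}
By~\eqref{eq:Rbound}, $|R_{2,j}/P|^2\le C\omega^p|G_1|$. By~\eqref{eq:E1}, \eqref{eq:hbounds}, and~\eqref{eq:G1}, $|E_1|\le C\omega^p|G_1|^{1/2}$. As $|w_j|\le C\omega$, this proves~\eqref{eq:Ebound}.
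\end{proof}

\subsection{The first component}

The function $\m_{\nu_{\bn,1}}$ is a multipoint Pad\'e approximant of $\m_{\sigma_1}$, so $G_1$ can be estimated by classical means, cf.~\cite{BusLop,GonLop}.

\begin{lemma}\label{lem:first}
Let $\bn$ range over the admissible indices.
\begin{itemize}
\item[(i)] If $\bm\mu$ is separated and $I_1$ is bounded, then $\eps_\bn\le C\theta^{2|\bn|}$ for some $0<\theta<1$.
\item[(ii)] Suppose that the diagonal Pad\'e approximants of $\m_{\sigma_1}$ converge to it on $\bbC\setminus I_1$. Then $G_1\to0$ locally uniformly in $\bbC\setminus I_1$ as $|\bn|\to\infty$. If $\bm\mu$ is separated, then also $\eps_\bn\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i)} Choose $\kappa$ with $1<\kappa<\kappa'=\min_{I_2}|\varphi|$. By~\eqref{eq:G1}, $|G_1|\le C$ on the curve $|\varphi|=\kappa$. At infinity $G_1$ has a zero of order $2N_1-N_2\ge|\bn|$. The maximum principle for $G_1\varphi^{|\bn|}$ gives $|G_1|\le C(\kappa/\kappa')^{|\bn|}$ on $I_2$.

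\textit{(ii)} By~\eqref{eq:G1} the functions $G_1$ form a normal family in $\bbC\setminus I_1$. In view of~\eqref{eq:E1}, \eqref{eq:hbounds}, and Vitali's theorem, it suffices to show that $E_1\to0$ on some open interval outside $I_1$.

Suppose first that $I_1\cap I_2=\varnothing$, and let $z$ be a real point strictly between these intervals. Let $T$ be the orthogonal polynomial of degree $|\bn|$ for $\sigma_1$. Apply the Cauchy--Schwarz inequality in~\eqref{eq:repr} with respect to the measure $|\rho_1|/|z-x|$, whose mass is $|h_1(z)|$. We obtain
\begin{equation*}
|E_1(z)|\le\frac1{T(z)^2}\int\Big|\frac{q_2(z)}{q_2(x)}\Big|\,\frac{T(x)^2\,d|\sigma_1|(x)}{|z-x|}
\le\frac1{T(z)^2}\int\frac{T(x)^2\,d|\sigma_1|(x)}{|z-x|},
\end{equation*}
because $z$ separates $I_1$ from the zeros of $q_2$. The right-hand side is the modulus of the error of the $|\bn|$-th diagonal Pad\'e approximant at $z$, and it tends to zero.

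Suppose next that $I_1\cap I_2=\{x_0\}$. The point $x_0$ lies in $\supp\sigma_1$ and is not an atom, so it is an accumulation point of the support. Hence $\m_{\sigma_1}$ has no meromorphic extension to $\bbC$. By Stieltjes' theorem~\cite{Sim,Sti}, the diagonal Pad\'e approximants of a measure that is indeterminate on a half-line converge to a meromorphic function. So $\sigma_1$ is determinate on the half-line that starts at $x_0$ and contains $I_1$. The measures $\nu_{\bn,1}$ are supported in $I_1$, have the sign of $\sigma_1$ by Lemma~\ref{lem:weights}, and reproduce its first $|\bn|$ moments. Therefore they converge weakly to $\sigma_1$, and $E_1\to0$ off $I_1$.

If $\bm\mu$ is separated, then $G_1\to0$ uniformly on bounded subsets of $I_2$, and $|G_1(t)|\,\omega_{I_1}(t)^{-p_1}\le C/(2+|t|)$ by~\eqref{eq:G1}. Hence $\eps_\bn\to0$.
\end{proof}

\section{Signs of quadrature weights and convergence}\label{ss:Sign}

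We now show that each rule $\nu_{\bn,j}$ is close to a rule whose weights all have the correct sign. For $\bn=(n,0,\ldots,0)$ these are the product integration rules at Gaussian nodes, for which comparisons of this kind go back to Sloan and Smith~\cite{SloSmi}.

\begin{proposition}\label{prop:signs}
Let $\bm\mu$ be separated and $a\in\bbN$. There is a constant $C_a$ such that for all non-increasing $\bn\ne\bm0$ and all $j$,
\begin{equation*}
\sum_{l=1}^{|\bn|}(2+|x_l|)^a\,\big|\lambda_{j,l}-w_j(x_l)\lambda_{1,l}\big|\le C_a\,\eps_\bn^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $j\ge2$. Let $\tau=|\sigma_1|/|q_2|$. For $l\ne l'$ the product $\ell_l\ell_{l'}$ is $P$ times a polynomial of degree $N_1-2$. So the $\ell_l$ are orthogonal in $L^2(\tau)$ by~\eqref{eq:varying}, and $\|\ell_l\|_{L^2(\tau)}^2=|\lambda_{1,l}|/|q_2(x_l)|$ by~\eqref{eq:weights}. The function $f(x)=P(x)/(i-x)$ has norm at most one by~\eqref{eq:mass}. Formula~\eqref{eq:repr} with $k=1$, $T=\ell_l$, and $z=i$ gives
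\begin{equation*}
\Big|\int f\ell_l\,d\tau\Big|=\Big|\frac{\ell_l(i)}{P(i)}\Big|=\frac1{|P'(x_l)|\,|i-x_l|}.
\end{equation*}
Bessel's inequality for $f$ therefore reads
\begin{equation*}
\sum_l\frac{|q_2(x_l)|}{P'(x_l)^2\,(1+x_l^2)\,|\lambda_{1,l}|}\le1.
\end{equation*}
Since $\bm\mu$ is separated, $\omega_{I_2}(x)\le C(2+|x|)$ on $I_1$. Combining the last inequality with~\eqref{eq:weights} and~\eqref{eq:Rbound}, we get
\begin{equation*}
\sum_l\frac{\big(\lambda_{j,l}-w_j(x_l)\lambda_{1,l}\big)^2}{|\lambda_{1,l}|\,(2+|x_l|)^{p+2}}\le C\eps_\bn.
\end{equation*}
The sums $\sum_l|\lambda_{1,l}|(2+|x_l|)^{2a+p+2}$ are bounded in $\bn$, because $\nu_{\bn,1}$ has constant sign and reproduces any given moment of $\sigma_1$ for all but finitely many $\bn$. The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

We return to arbitrary multi-indices. By Proposition~\ref{prop:cones}, it is enough to prove each estimate and each limit within one cone~\eqref{eq:cone}. Fix such a cone, let $d=\pi(1)$, and for $\bn\ne\bm0$ in the cone put
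\begin{equation*}
\nu^+_{\bn,j}=\frac{w_j}{w_d}\,\nu_{\bn,d}.
\end{equation*}
By Lemma~\ref{lem:weights}, $\nu_{\bn,d}=\wt\nu_{\wt\bn,1}$ has the sign of $\mu_d$. Hence $\nu^+_{\bn,j}$ has the sign of $\mu_j$. By~\eqref{eq:M} and~\eqref{eq:transfer},
\begin{equation*}
\nu_{\bn,j}-\nu^+_{\bn,j}=\sum_{k=1}^rM_{jk}\big(\wt\nu_{\wt\bn,k}-\wt w_k\,\wt\nu_{\wt\bn,1}\big).
\end{equation*}
If $\bm\mu$ is separated, Proposition~\ref{prop:signs} for $\wt{\bm\mu}$ therefore gives
\begin{equation}\label{eq:close}
\int(2+|x|)^a\,d\big|\nu_{\bn,j}-\nu^+_{\bn,j}\big|\le C_a\,\wt\eps_{\wt\bn}^{\;1/2},\qquad a\in\bbN.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Stieltjes}]
Assume (a). Let $\bn\ne\bm0$ lie in the cone, with $\min_jn_j\ge n_*$ if $\bm\mu$ is not separated. Then $\wt\bn$ is admissible for $\wt{\bm\mu}$. By~\eqref{eq:Ebound}, \eqref{eq:G1}, and Lemma~\ref{lem:elem}\textit{(i)}, the functions $\wt E_{\wt\bn,k}$ form a normal family in $\bbC\setminus I_1$. Since $\wt\sigma_1=\mu_d$, Lemma~\ref{lem:first}\textit{(ii)} applies to $\wt{\bm\mu}$, and~\eqref{eq:Ebound} shows that $\wt E_{\wt\bn,k}\to0$ on $\bbC\setminus\bbR$. Vitali's theorem and~\eqref{eq:transfer} give the convergence in (b).

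Let $\bm\mu$ now be separated, and continue to assume (a). By Lemma~\ref{lem:first}\textit{(ii)}, the right-hand side of~\eqref{eq:close} tends to zero. Hence it suffices to prove (c) with $\nu^+_{\bn,j}$ in place of $\nu_{\bn,j}$. By~\eqref{eq:close} and (b), the moments and the Markov functions of $\nu^+_{\bn,j}$ converge to those of $\mu_j$. These measures have constant sign, so they converge weakly to $\mu_j$, and every polynomial is uniformly integrable with respect to them. Since $\mu_j$ is absolutely continuous with respect to $\sigma_1$, the portmanteau theorem gives (c).

Conversely, each of (b) and (c) implies (a). Indeed, let $\bn$ run along the $j$-th axis, and in (c) take $f(x)=1/(z-x)$.
\end{proof}

\begin{remark}
Suppose that $I_2$ is bounded and disjoint from $I_1$. Then the convergence in (b) holds without assumption (a) along every sequence with $|\bn|-\max_jn_j\to\infty$, provided that $\min_jn_j\ge n_*$ if $\bm\mu$ is not separated. Indeed, the functions $\wt G_1$ form a normal family and have $|\bn|-\max_jn_j$ zeros in the compact set $I_2$, so they tend to zero. This replaces Lemma~\ref{lem:first}\textit{(ii)} in the proof above. Near the diagonal this alternative to Carleman's condition is known from~\cite{BusLop}.
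\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Quad}]
By~\eqref{eq:close} and Lemma~\ref{lem:first}\textit{(i)}, $\|\nu_{\bn,j}-\nu^+_{\bn,j}\|\le C\theta^{|\bn|}$. If the sign of $\lambda_{j,l}$ is opposite to that of $\mu_j$, then $|\lambda_{j,l}|\le|\lambda_{j,l}-\nu^+_{\bn,j}(\{x_l\})|$. Summing over these $l$ proves the first claim. The second is statement (c) of Theorem~\ref{thm:Stieltjes}, and (a) holds by Markov's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Markov}]
Let $L=|\bn|+n_j$ and $\eta=\mu_j-\nu_{\bn,j}$, so that $E_{\bn,j}=\m_\eta$. For $\bn\ne\bm0$ the weights of $\nu_{\bn,j}$ add up to $\mu_j(\bbR)$, and Theorem~\ref{thm:Quad} gives $\|\nu_{\bn,j}\|\le\|\mu_j\|+2C\theta^{|\bn|}$. Hence $\|\eta\|$ is bounded uniformly in $\bn$. Let $T=\frac12(\varphi^L+\varphi^{-L})$ be the Chebyshev polynomial of degree $L$ for $I_1$, so that $|T|\le1$ on $I_1$. Since $\eta$ annihilates the polynomials of degree less than $L$, we have $T\m_\eta=\m_{T\eta}$. Therefore
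\begin{equation*}
|\varphi(z)|^L\,|\m_\eta(z)|\le2|\m_{T\eta}(z)|+|\m_\eta(z)|\le\frac{3\|\eta\|}{\dist(z,I_1)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Chr}]
Let $(\xi_1,\xi_2)$ be one of the two systems, and let $Q$ be its type II polynomial at $(n_1,n_2)$. By \cite[Thms.~1 and~2, Cors.~8 and~12]{Koz}, $Q$ exists, is unique, and has all its zeros in $I_1$. In this proof $\bm\mu$ stands for the separated system $\calN((x-x_0)\sigma_1,\sigma_2)$. Put $\bm k=(n_1-1,n_2)$ for the first system and $\bm k=(n_1,n_2-1)$ for the second, and let $\bm k'=\bm k+(1,0)$.

The polynomial $Q$ satisfies the orthogonality conditions of $\bm\mu$ at $\bm k$. By perfectness of $\bm\mu$, $Q=P_{\bm k'}+cP_{\bm k}$ for some real $c$. With $F=P_{\bm k'}/P_{\bm k}$ this gives
\begin{equation*}
\frac{\m_{Q\mu_j}}{Q}=\vartheta E_{\bm k',j}+(1-\vartheta)E_{\bm k,j},\qquad\vartheta=\frac{P_{\bm k'}}{Q}=\frac F{F+c}.
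\end{equation*}
The zeros of $P_{\bm k}$ and $P_{\bm k'}$ interlace~\cite{HanVA}. Hence $F(z)-z$ is Herglotz, and $1/F$ is the Markov function of a probability measure on $I_1$. So $|F(z)+c|\ge|\Im z|$ and $|F(i)|\le C$. By Lemma~\ref{lem:elem}, $|\vartheta|\le C\omega_{I_1}^3$ off $I_1$. Theorem~\ref{thm:Markov} now shows that $\m_{Q\mu_j}/Q\to0$ locally uniformly in $\bbC\setminus I_1$.

The errors we need are $\m_{Q\xi_j}/Q$. For each $j$, either $\mu_j=\xi_j$ or $\mu_j=(x-x_0)\xi_j$. In the second case $\int Q\,d\xi_j=0$ gives $\m_{Q\mu_j}(z)=(z-x_0)\m_{Q\xi_j}(z)$, and the maximum principle allows us to remove the factor $z-x_0$.
\end{proof}

\section{Examples}\label{ss:Examples}

In both examples $r=2$ and $\bn=(N,0)$. Thus $P$ is the monic orthogonal polynomial of degree $N$ for $\sigma_1$, the rule $\nu_{\bn,1}$ is the Gauss rule, and $P\Psi_1=\m_{P^2\sigma_1}$.

\begin{example}[Weights of the wrong sign]\label{ex:neg}
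Let $d\sigma_1=dx/|x|$ on $[-2,-1]\cup[1,2]$, and let $\sigma_2$ be the Lebesgue measure on $[-2.2,-2.1]$. The system is separated and $\mu_2$ is positive. For $N=2m+1$ we have $P(x)=xL_m(x^2)$, where $L_m$ is the monic Legendre polynomial of the interval $[1,4]$. So $0$ is a node, and $P'(0)=L_m(0)=(-1)^mL_m(5)$.

Let $\lambda_1$ and $\lambda_2$ be the weights of the two rules at this node, and put $K=\int P^2d\sigma_1$. Since $|x|\ge1$ on $\supp\sigma_1$, formula~\eqref{eq:weights} gives $\lambda_1\le K/L_m(5)^2$. On $I_2$ we have $\Psi_1\ge K/(15L_m(4.84))$, so $R_{2,2}(0)\ge cK/L_m(4.84)$ with $c>0$ independent of $m$. For odd $m$, formula~\eqref{eq:weights} yields
\begin{equation*}
\frac{L_m(5)^2}{K}\,\lambda_2\le w_2(0)-c\,\frac{L_m(5)}{L_m(4.84)}\le w_2(0)-c\Big(\frac4{3.84}\Big)^m.
\end{equation*}
Hence $\lambda_2<0$ for all large odd $m$. In particular, the bound $C\theta^{|\bn|}$ in Theorem~\ref{thm:Quad} cannot be replaced by zero for large $|\bn|$.
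\end{example}

\begin{example}[Divergence for touching supports]\label{ex:touch}
Let $\sigma_2$ be the Lebesgue measure on $[-1,0]$, so that $w_2(x)=\log(1+1/x)$. We choose points $1>a_1>a_2>\dots>0$ and degrees $m_1<m_2<\dots$ inductively, starting from $a_1=1/2$. Given $a_1,\ldots,a_k$, let
\begin{equation*}
\sigma^{(k)}=dx|_{[3,4]}+\sum_{l=1}^k\frac{2^{-l}}{w_2(a_l)}\,\delta_{a_l}.
\end{equation*}
The orthogonal polynomial $P$ of degree $N$ for $\sigma^{(k)}$ has its zeros in $(a_k,4)$, and at most $k$ of them are smaller than $3$. Thus $|P(0)/P(5)|\ge(a_k/5)^k(3/2)^{N-k}$. Also, the Gauss rules $\nu$ of $\sigma^{(k)}$ converge on the function $w_2$, which is continuous on $[a_k,4]$. So we can choose $N=m_k$ with
\begin{equation}\label{eq:ex}
|P(0)/P(5)|>4^k,\qquad\int w_2\,d\nu<\int w_2\,d\sigma^{(k)}+2^{-k-1}.
\end{equation}
The nodes and weights of $\nu$ depend continuously on finitely many moments. Hence there is $\eta_k>0$ such that~\eqref{eq:ex} remains true when $P$ and $\nu$ are computed for $\sigma^{(k)}$ plus any positive measure on $[0,1]$ of mass less than $\eta_k$. Choose $a_{k+1}<a_k/2$ with $1/w_2(a_{k+1})<\eta_k$.

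Let $\sigma_1=\lim\sigma^{(k)}$. Then $\|\sigma_1-\sigma^{(k)}\|<\eta_k$ and $\int w_2\,d\sigma_1=\int w_2\,d\sigma^{(k)}+2^{-k}$. In particular, $\calN(\sigma_1,\sigma_2)$ is a Nikishin system with $I_1=[0,4]$ and $I_2=[-1,0]$. For $\bn=(m_k,0)$, the second inequality in~\eqref{eq:ex} gives
\begin{equation*}
\int|E_1|\,d\sigma_2\ge\int w_2\,d(\sigma_1-\nu_{\bn,1})>2^{-k-1}.
\end{equation*}
On $[-1,0)$ the function $\Psi_1=PE_1$ has constant sign, and $|P|\ge|P(0)|$. Therefore
\begin{equation*}
\Big|\frac{R_{2,2}(5)}{P(5)}\Big|\ge\frac16\,\Big|\frac{P(0)}{P(5)}\Big|\int|E_1|\,d\sigma_2>\frac{2^k}{12}.
\end{equation*}
Since $E_1(5)\to0$ by Markov's theorem, \eqref{eq:Ej} shows that $|E_{\bn,2}(5)|\to\infty$ along these indices. The supports are compact, so statement (a) of Theorem~\ref{thm:Stieltjes} holds, while (b) fails. Thus separation cannot be dropped from Theorem~\ref{thm:Markov}, and $n_*$ cannot be taken to be zero in Theorem~\ref{thm:Stieltjes}.
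\end{example}

\end{document}
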